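\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bE}{{\bf E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Convective Fronts in a Vertical Strip at Large Rayleigh Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reactive Boussinesq system with an ignition nonlinearity in a
vertical strip with stress-free walls. For every width, every Prandtl number
$\sigma$ and every sufficiently large Rayleigh number $r$, we construct at
least $\kappa r^{1/4}$ non-planar traveling fronts. They burn all the fuel,
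they are faster than the planar front, and their speeds are given
asymptotically by a one-dimensional problem with a gradient constraint. One of
them has speed at least $\kappa\min(r^{1/5},\sigma^{1/2})$. We also lower the
general upper bound on the burning rate from order $r^2$ to order $r\log r$, and
show that in a narrow strip our one-cell fronts are the fastest up to a constant
factor.
\end{abstract}

\section{Introduction}

A prescribed flow accelerates a reaction front by wrinkling it, and much is known
about the existence and the speed of fronts in such flows
\cite{BN,CKOR,Xin}. A flame that rises against gravity creates its own flow.
The burnt fluid is lighter than the fuel above it, and the resulting
Rayleigh--Taylor instability is expected to speed the flame up. This effect has
been studied numerically in the Boussinesq approximation
\cite{Hicks,VR}.

The rigorous theory depends on the orientation of the channel. If the channel is
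not vertical, there are no planar fronts, so any front produced by a degree
argument is non-planar. After the work of Belk, Kazmierczak and Volpert
\cite{BKV} on small Rayleigh numbers, Berestycki, Constantin and Ryzhik
\cite{BCR} obtained fronts in this way for all Rayleigh numbers. Their result was
extended to no-slip walls, to three dimensions and to pulsating fronts in
\cite{CLR,Hen,Lew,LM}.

In a vertical channel the planar front always exists, and the same argument may
simply return it. Constantin, Kiselev and Ryzhik \cite{CKR} proved that it is the
only front in a narrow channel with weak gravity, and that it is linearly
unstable for strong gravity. Texier-Picard and Volpert \cite{TV1,TV2} found
convective fronts, for a bistable reaction, by bifurcation near a critical
Rayleigh number. The obstacle to going further is pointed out in \cite{BCR}:
because of the unstable planar front, it is hard to bound the speed from below.
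To our knowledge it has remained open whether non-planar fronts exist in a
vertical channel for all large Rayleigh numbers, and whether buoyancy can
increase the speed there by a large factor. We answer the first question at every
Prandtl number, and the second at large Prandtl numbers.

In the non-dimensional variables of \cite{BCR}, the temperature $T$ and the
velocity $\vu=(v,w)$ satisfy
\begin{equation}\label{bouss}
T_t+\vu\cdot\nabla T=\Delta T+f(T),\qquad
\vu_t+\vu\cdot\nabla\vu-\sigma\Delta\vu+\nabla p=\rho T\hat{\bf e},\qquad
\nabla\cdot\vu=0
\end{equation}
in $D=\Rm_x\times[0,\lambda]_z$. The walls are insulated and stress-free:
$T_z=w=\omega=0$ at $z=0,\lambda$, where $\omega=w_x-v_z$. We assume only that
\[
\hbox{$f$ is Lipschitz on $\Rm$, positive on $(\theta_0,1)$ and zero elsewhere,}
\qquad 0<\theta_0<1.
\]
As in \cite{CKR}, we call $r=\rho/\sigma$ the Rayleigh number. The strip is
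vertical, with the burnt fluid below, when $\hat{\bf e}=(1,0)$. Writing
$\vu=(\psi_z,-\psi_x)$, the equations for a wave of speed $c$ are then
\begin{equation}\label{tw}
\begin{gathered}
-cT_x+\vu\cdot\nabla T=\Delta T+f(T),\qquad
\sigma^{-1}(-c\omega_x+\vu\cdot\nabla\omega)-\Delta\omega=-rT_z,\\
-\Delta\psi=\omega,\qquad T_z=\psi=\omega=0\ \hbox{ at }z=0,\lambda .
\end{gathered}
\end{equation}
We allow $\sigma=\infty$, which is the Stokes--Boussinesq system. A {\it front}
is a classical solution of (\ref{tw}) with $0\le T\le1$, $\nabla T\in L^2(D)$ and
$\vu\in H^1(D)\cap L^\infty(D)$, such that $T\to1$ as $x\to-\infty$ and $T\to0$
as $x\to+\infty$, uniformly in $z$. Thus complete combustion is part of the
definition. The planar front is $T=\Phi(x)$, $\vu=0$, where
$\Phi''+c_0\Phi'+f(\Phi)=0$ and $c_0$ is the unique laminar speed. We say that a
front {\it has $k$ cells} if the even $2\lambda$-periodic extension of $T$ has
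minimal period $2\lambda/k$ in $z$. Such a front is non-planar. Here is our main
result.

\begin{thm}\label{thm-main}
Let $\lambda>0$ and $\sigma_*>0$. There exist $\kappa>0$ and $r_0$, depending
only on $f$, $\lambda$ and $\sigma_*$, such that for all
$\sigma\in[\sigma_*,\infty]$ and all $r\ge r_0$ the system (\ref{tw}) has at
least $\kappa r^{1/4}$ non-planar fronts. They have pairwise different numbers of
cells, and their speeds satisfy $c\ge c_0+\kappa$. For one of them,
\begin{equation}\label{fast}
c\ge\kappa\min\big(r^{1/5},\sigma^{1/2}\big).
\end{equation}
\end{thm}

The speeds of these fronts can be computed. In a narrow cell, convection sets in
where the mean temperature gradient reaches a critical value $1/R$. It then
carries the excess heat flux and holds the gradient at that value. If $Q(s)$
denotes the total heat flux at the height where the mean temperature is $s$, this
picture leads to the reduced problem
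\begin{equation}\label{reduced}
Q'(s)=c-f(s)\max\Big(\frac1{Q(s)},R\Big),\qquad Q>0\hbox{ in }(0,1),\qquad
Q(0)=Q(1)=0.
\end{equation}
It is solvable for exactly one speed $c=c_*(R)$. Set
\[
R_c=\frac1{\max|\Phi'|},\qquad m_f=\max_{0<s\le1}\frac1s\int_0^sf .
\]
We will see that $c_*(R)>c_0$ exactly when $R>R_c$, and that
\begin{equation}\label{cstar}
m_fR\le c_*(R)\le m_fR+\frac1{\theta_0R}.
\end{equation}
Theorem \ref{thm-main} is a consequence of the following more precise statement.

\begin{thm}\label{thm-speed}
Given $f$ and $\sigma_*>0$, there exist $R_1>R_c$ and $\kappa_1>0$, and for each
$\tau>0$ a number $\nu>0$, with the following property. Let
$\sigma\in[\sigma_*,\infty]$, let $k\ge1$ be an integer, and put
$\eps=\lambda/(\pi k)$ and $R=r\eps^4$. If
\begin{equation}\label{range}
(1+\tau)R_c\le R\le\max(R_1,\kappa_1\sqrt\sigma),\qquad \eps(1+R)\le\nu,
\end{equation}
then (\ref{tw}) has a front with $k$ cells whose speed satisfies
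$|c-c_*(R)|\le\tau c_*(R)$.
\end{thm}

For large $R$ these fronts are far from the planar one: their speed is close to
$m_fr\lambda^4/(\pi k)^4$, which is linear in the Rayleigh number.

Our other two results show that the growth cannot be much faster than linear. For
a solution of the Cauchy problem for (\ref{bouss}), let
\[
\bar V(t)=\frac1{\lambda t}\int_0^t\!\!\int_D f(T),\qquad
\bar N(t)=\frac1{\lambda t}\int_0^t\!\!\int_D|\nabla T|^2,\qquad
\bar U(t)=\frac1t\int_0^t\|v\|_\infty .
\]
The bounds on the burning rate $\bar V$ in \cite{BCR,CKR,Rao} are quadratic in
the Rayleigh number.

\begin{thm}\label{thm-cauchy}
Let $\hat{\bf e}$ be any unit vector and $0<\sigma<\infty$. Suppose that
$0\le T_0\le1$, that $T_0=1$ for large negative $x$ and $T_0=0$ for large positive
$x$, and that $\vu_0\in H^1(D)$ and $\omega_0\in L^\infty(D)$. Then, with an
absolute constant $C$,
\[
\limsup_{t\to\infty}\bar V(t)\le c_0+Cr\lambda^2\log(2+\lambda c_0+r\lambda^3).
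\]
\end{thm}

\begin{thm}\label{thm-narrow}
There exist $\lambda_0>0$ and $C$, depending only on $f$, such that if
$\lambda\le\lambda_0$, then for all $r>0$ and $\sigma\in(0,\infty]$ every front
satisfies $c\le C(1+r\lambda^4)$.
\end{thm}

In a narrow strip and in the range (\ref{range}) with $k=1$, the largest front
speed is therefore of the exact order $r\lambda^4$. Several questions are left
open. At a fixed finite $\sigma$, the speed-up that we prove stays bounded as
$r\to\infty$. At a fixed width there is a gap between (\ref{fast}) and the upper
bounds. We do not study stability, and we expect the fronts with many cells to be
unstable to longer waves.

Let us describe the proof of Theorem \ref{thm-speed}. Following \cite{BNS,BCR},
we first solve a problem in a finite rectangle. No bound valid for all solutions
can separate the speed from $c_0$. We therefore single out a class of {\it
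admissible} solutions, in which the first transverse mode is positive and
dominant, and the flow is everywhere close to a parallel convection flow. For
these solutions the speed is close to $c_*(R)$. The main step is to show that the
inequalities defining the class improve themselves. Consequently the global
branch that bifurcates from the planar front cannot leave the class, and it must
reach the prescribed value of $R$.

The structure of narrow convection rolls, a single mode over a marginally stable
mean gradient, is known from the formal asymptotics of Hall and Lakin \cite{HL}
and Blennerhassett and Bassom \cite{BB}. Our estimate for strong convection uses
a three-term recurrence, as does the work of Meshalkin and Sinai \cite{MS} on the
Kolmogorov flow.

Section \ref{sec:aux} treats two auxiliary problems. Theorems \ref{thm-main} and
\ref{thm-speed} are proved in Sections \ref{sec:finite} and \ref{sec:limit}, and
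the upper bounds in Section \ref{sec:bds}.

\section{Two auxiliary problems}\label{sec:aux}

\subsection{The reduced problem}

Write $M_R(Q)=\max(1/Q,R)$. We will use two observations. First, let $Q^\pm$ be
continuous on $[0,1]$, zero at $0$, and positive and locally Lipschitz in
$(0,1)$. Suppose that
\[
(Q^-)'\le c^--fM_R(Q^-),\qquad (Q^+)'\ge c^+-fM_R(Q^+),\qquad c^+\ge c^-.
\]
Then $Q^+\ge Q^-$ on $[0,\theta_0]$, where $f=0$, and hence everywhere by
Gronwall's inequality. Since $M_R$ is non-increasing,
\begin{equation}\label{compare}
(Q^+-Q^-)'\ge c^+-c^-,\qquad Q^+(1)-Q^-(1)\ge c^+-c^-.
\end{equation}
Second,
\begin{equation}\label{nozero}
\hbox{if $Q\ge0$, $Q^2$ is Lipschitz and $(Q^2)'\le CQ-f$, then $Q>0$ in
$(\theta_0,1)$,}
\end{equation}
because $Q^2$ would be negative just to the right of a zero.

\begin{lemma}\label{lem-reduced}
For each $R\ge0$ the problem (\ref{reduced}) has a unique solution
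$(c_*(R),Q_R)$. It equals $(c_0,Q_0)$ for $R\le R_c$, and $\max Q_0=1/R_c$. The
function $c_*$ is continuous and non-decreasing, satisfies (\ref{cstar}), and
exceeds $c_0$ for $R>R_c$.
\end{lemma}
{\bf Proof.} Uniqueness follows from (\ref{compare}). The function defined by
$Q_0(\Phi)=-\Phi'$ solves (\ref{reduced}) with $c=c_0$ whenever $R\le R_c$.

Let $R>0$, and let $Q^c$ solve the differential equation with $Q^c(s)=cs$ on
$[0,\theta_0]$. The set of $c>0$ for which $Q^c>0$ on $(0,1]$ is open and is
preserved by increasing $c$. It contains every $c>m_fR+1/(\theta_0R)$, since then
$Q^c=cs-R\int_0^sf>1/R$ on $[\theta_0,1]$. Each of its elements satisfies
$c>m_fR$, since $0<Q^c\le cs-R\int_0^sf$. So the set is an interval
$(c_*,\infty)$, and (\ref{cstar}) holds. As $c\downarrow c_*$ the functions
$(Q^c)^2$ are uniformly Lipschitz. The limit of $Q^c$ is positive in $(0,1)$ by
(\ref{nozero}), and it vanishes at $1$ because $c_*$ is not in the set.

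Monotonicity of $c_*$ follows from (\ref{compare}). For $\beta\ge1$ we may take
$Q^-=\beta Q_R$ in the problem with parameter $\beta R$. This gives
$c_*(\beta R)\le\beta c_*(R)$, and hence continuity. Finally, if $c_*(R)=c_0$,
then $Q_0-Q_R$ is non-decreasing by (\ref{compare}), so it is zero. This forces
$Q_0\le1/R$, that is, $R\le R_c$. $\Box$

\subsection{Convection with a constant heat flux}

Let $\Sigma=\Rm\times[0,\pi]$. We denote the average of $h$ in $z$ by $\av h$, and
set $\Pi h=h-\av h$. All triples $\bU=(\psi,\omega,\eta)$ below satisfy
\[
\psi=\omega=\eta_z=0\hbox{ at }z=0,\pi,\qquad \av\eta=0 .
\]
We expand the first two components in $\sin nz$ and the third in $\cos nz$,
$n\ge1$. The coefficients of a component $h$ are denoted by $h_n(x)$, and
$h^\perp$ is the sum of the terms with $n\ge2$. Interior elliptic estimates apply
up to the walls by reflection.

Steady convection with a constant total heat flux $P\ge0$ is described by
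\begin{equation}\label{cell}
\begin{gathered}
-\Delta\psi=\omega,\qquad -\Delta\omega+\sigma^{-1}\vu\cdot\nabla\omega=-\eta_z,\\
-\Delta\eta+\Pi(\vu\cdot\nabla\eta)=g\psi_z,\qquad g=P-\av{\psi_z\eta},
\end{gathered}
\end{equation}
where $\vu=(\psi_z,-\psi_x)$ and $-g$ is the mean temperature gradient. This
system has the parallel solution
\[
\bU=A(P)\bE,\qquad \bE=(\sin z,\sin z,\cos z),\qquad A(P)=\sqrt{2(P-1)_+},
\]
for which $g=\min(P,1)$. Note that $A(P)\le P/\sqrt2$. We need three lemmas, for
very small, small and large amplitudes respectively.

\begin{lemma}\label{lem-linear}
Let $\alpha_1,\alpha_2,\alpha_3\ge0$ and $P=\alpha_1\alpha_2\alpha_3$. Suppose
that $|\bU|\le Ce^{5|x|/4}$ and
\begin{equation}\label{lin}
-\Delta\psi=\alpha_1\omega,\qquad-\Delta\omega=-\alpha_2\eta_z,\qquad
-\Delta\eta=\alpha_3\psi_z\qquad\hbox{in }\Sigma .
\end{equation}
(i) If $P\le1$, then $\bU^\perp=0$. If $P<1$ and $\bU$ is bounded, then $\bU=0$.

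\noindent(ii) If $\psi_1,\omega_1,\eta_1$ are positive, then $P\le1$ and
$|h_1'|\le h_1$ for $h=\psi,\omega,\eta$.
\end{lemma}
{\bf Proof.} Each coefficient solves $(n^2-\partial_x^2)^3h_n=Pn^2h_n$. If $n\ge2$
and $P\le1$, the characteristic exponents $\varkappa$ satisfy
$({\rm Re}\,\varkappa)^2\ge{\rm Re}\,\varkappa^2\ge n^2-n^{2/3}>(5/4)^2$. If $n=1$
and $P<1$, none of them is imaginary. This proves (i).

In (ii), the functions $y_h=h_1'/h_1$ satisfy
\begin{equation}\label{riccati}
y_h'=1-y_h^2-p_h,\qquad p_\psi=\frac{\alpha_1\omega_1}{\psi_1},\quad
p_\omega=\frac{\alpha_2\eta_1}{\omega_1},\quad
p_\eta=\frac{\alpha_3\psi_1}{\eta_1}.
\end{equation}
As $p_h\ge0$ and $y_h$ exists on the whole line, $|y_h|\le1$. The product of the
$p_h$ is $P$, so $(y_\psi+y_\omega+y_\eta)'\le3-3P^{1/3}$. Hence $P\le1$. $\Box$

\begin{lemma}\label{lem-small}
Given $\sigma_*>0$, there exists $\mu>0$ such that the following holds for
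$\sigma\in[\sigma_*,\infty]$ and $0\le P\le1+\mu$. A solution of (\ref{cell}) with
$\|\bU\|_{C^1(\Sigma)}\le\mu$ and $\psi_1\ge0$ is either $0$ or $A(P)\bE$.
\end{lemma}
{\bf Proof.} Otherwise there is a sequence of other solutions with $\psi_1\ge0$,
$\ell:=\|\bU\|_{C^1}\to0$ and $P\to P_0\le1$. We pass to subsequences freely. Let
$d=\|\bU_x\|_\infty$. In this proof $O(\cdot)$ denotes a bound in each
$C^m(\Sigma)$. Elliptic estimates for (\ref{cell}) and for its $x$-derivative give
$\bU=O(\ell)$ and $\bU_x=O(d)$. Suitable translates of $\bU/\ell$ converge to a
non-zero bounded solution of (\ref{lin}) with coefficients $(1,1,P_0)$. Thus
$P_0=1$.

Every advection term contains an $x$-derivative, so it is $O(\ell d)$. It follows
that
\[
\bU^\perp=O(\ell d).
\]
Indeed, if this failed in the maximum norm, translates of
$\bU^\perp/\|\bU^\perp\|_\infty$ would converge to a solution contradicting Lemma
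\ref{lem-linear}(i); the derivatives are then controlled by elliptic estimates.
The first mode interacting with itself produces only the modes $0$ and $2$.
Hence the first coefficients of the advection terms are $O(\ell^2d)$. With
$B=\psi_1$ we obtain in turn
\[
\omega_1=B-B'',\qquad \eta_1=(1-\partial_x^2)^2B+O(\ell^2d),\qquad
\av{\psi_z\eta}=\tfrac12B^2+O(\ell d),
\]
and $(1-\partial_x^2)^3B=(P-\frac12B^2)B+O(\ell^2d)$.

Put $Y=B-B''+\frac13B''''=B+O(d)$. The symbol $1+\xi^2+\xi^4/3$ does not vanish,
so $\|B'\|_{C^4}\le C\|Y'\|_\infty$. The formulas above then give
$d\le C\|Y'\|_\infty+C\ell d$. Therefore
\begin{equation}\label{Yeq}
d\le C\|Y'\|_\infty,\qquad -3Y''=\big(P-1-\tfrac12Y^2\big)Y+O(t^2d),\qquad
t^2:=\ell^2+|P-1|\to0 .
\end{equation}
In particular $\|Y''\|_\infty\le Ct^2\ell$, and $d\le Ct\ell$ by interpolation. So
$\bU=Y\bE+o(\ell)$ in $C^1$, and $\|Y\|_\infty\ge\ell/C$.

Any sequence of translates of $Y(x/t)/\ell$ has a subsequence that converges
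locally to a bounded solution $y\ge0$ of
\[
-3y''=\big(\alpha-\tfrac12\alpha'y^2\big)y,\qquad
\alpha=\lim\frac{P-1}{t^2},\quad\alpha'=\lim\frac{\ell^2}{t^2},\quad
|\alpha|+\alpha'=1,
\]
and some such limit is not zero. If $\alpha\le0$, then $y$ is convex. If
$\alpha>0$, then $\alpha'y^2\le2\alpha$ by the maximum principle, so $y$ is
concave. In both cases $y$ is constant. Hence $\alpha,\alpha'>0$, and each limit
is $0$ or $\sqrt{2\alpha/\alpha'}$. By the intermediate value theorem, the limit
$0$ cannot occur along with the non-zero one. Thus $Y/A\to1$ uniformly, where
$A=A(P)$ is comparable to $\ell$ and to $t$.

By (\ref{Yeq}), the function $Z=Y-A$ satisfies
$-3Z''+\frac12Y(Y+A)Z=O(\ell^2d)$. The maximum principle gives
$\|Z\|_\infty\le Cd$, and then $\|Z''\|_\infty\le C\ell^2d$. Interpolating once
more, we get $d\le C\|Z'\|_\infty\le C\ell d$. So $d=0$ and $\bU=A\bE$, a
contradiction. $\Box$

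The last lemma concerns the linearization of (\ref{cell}) at $A\bE$ when
$\sigma=\infty$. It is essential that the constant does not grow with $A$. We use
the norm
\[
\|h\|_\cH^2=\|h\|_{H^1}^2+\|\nabla h_x\|_{L^2}^2 .
\]
On $I\times[0,\pi]$ with $|I|\ge1$, it controls $h$ and $h_z$ in $L^\infty_xL^2_z$,
and $h_x$ in $L^2_xL^\infty_z$. Hence
\begin{equation}\label{product}
\|h\|_\infty\le C\|h\|_\cH,\qquad
\|h_z\tilde h_x\|_{L^2}\le C\|h\|_\cH\|\tilde h\|_\cH .
\end{equation}

\begin{lemma}\label{lem-large}
Let $A\ge A_*>0$. For a triple $\bV=(\phi,\varpi,\zeta)\in H^2(\Sigma)$ and
$G\in H^1(\Rm)$, set
\begin{gather*}
F^1=-\Delta\phi-\varpi,\qquad F^2=-\Delta\varpi+\zeta_z,\qquad
F^4=G+\tfrac12A(\phi_1+\zeta_1),\\
F^3=-\Delta\zeta-\phi_z+A\,\Pi(\zeta_x\cos z+\phi_x\sin z)-AG\cos z .
\end{gather*}
Then, with $C$ depending only on $A_*$,
\[
\|\bV\|_\cH+\|G\|_{H^1}\le
C\big(A\|F^1\|_{L^2}+A\|F^2\|_{L^2}+\|F^3\|_{L^2}+\|F^4\|_{H^1}\big).
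\]
\end{lemma}
{\bf Proof.} Subtract from $(\phi,\varpi)$ the solution of the Dirichlet problems
$-\Delta\varpi^0=F^2$ and $-\Delta\phi^0=\varpi^0+F^1$. This changes $F^3$ in
$L^2$ and $F^4$ in $H^1$ by at most $CA(\|F^1\|_{L^2}+\|F^2\|_{L^2})$. So we may
assume that $F^1=F^2=0$.

Take the Fourier transform in $x$, and let $\Lambda_n=n^2+\xi^2$ and
$s_n=n/\Lambda_n^2\le n^{-3}$. Then $\varpi_n=n\zeta_n/\Lambda_n$ and
$\phi_n=s_n\zeta_n$. Eliminating $G$, we find for $n\ge1$
\begin{equation}\label{recurrence}
d_n\zeta_n+\frac{iA\xi}2\big[(1-s_{n-1})\zeta_{n-1}+(1+s_{n+1})\zeta_{n+1}\big]
=F^3_n+\delta_{n1}AF^4 .
\end{equation}
Here $\zeta_0=0$, $d_n=\Lambda_n-ns_n\ge\Lambda_n/2$ for $n\ge2$, and
\[
d_1=\Lambda_1-s_1+\tfrac12A^2(1+s_1)\ge(\Lambda_1+A^2)/C .
\]
Define weights by $m_2=1$ and $m_n(1+s_{n+1})=m_{n+1}(1-s_n)$ for $n\ge1$. Then
$0\le m_1\le1$, and $1\le m_n\le C$ for $n\ge2$ because $\sum n^{-3}<\infty$.
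Multiply (\ref{recurrence}) by $m_n\bar\zeta_n$, sum, and take the real part. By
the choice of the weights, the terms with $iA\xi$ cancel. The Cauchy--Schwarz
inequality then yields
\[
\Lambda_1\sum_{n\ge2}\Lambda_n|\zeta_n|^2\le C{\cal F}^2,\qquad
{\cal F}^2:=\sum_{n\ge1}|F^3_n|^2+\Lambda_1|F^4|^2 .
\]
Now (\ref{recurrence}) with $n=1$ gives
$(\Lambda_1+A^2)|\zeta_1|\le C(1+A\Lambda_1^{-1/2}){\cal F}$, that is,
\[
\big(\Lambda_1+A\Lambda_1^{1/2}\big)|\zeta_1|\le C{\cal F}.
\]
Hence also $\Lambda_1^{1/2}|G|\le C{\cal F}$. Since $\|\zeta\|_\cH^2$ is comparable
to $\int\Lambda_1\sum\Lambda_n|\zeta_n|^2d\xi$, integration in $\xi$ completes the
proof. $\Box$

\section{The finite domain problem}\label{sec:finite}

We look for a front in one cell $0\le z\le\pi\eps$. Divide both coordinates by
$\eps$, keep $T$ and $\psi$, and multiply $\omega$ by $\eps^2$. With
$\gamma=\eps c$ and $R=r\eps^4$, the equations (\ref{tw}) become
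\begin{equation}\label{scaled}
\begin{gathered}
-\gamma T_x+\vu\cdot\nabla T=\Delta T+\eps^2f(T),\qquad
\sigma^{-1}(-\gamma\omega_x+\vu\cdot\nabla\omega)-\Delta\omega=-\frac R\eps T_z,\\
-\Delta\psi=\omega,\qquad T_z=\psi=\omega=0\ \hbox{ at }z=0,\pi .
\end{gathered}
\end{equation}
Let $\Theta=\av T$. We solve (\ref{scaled}) in $[-a,a]\times[0,\pi]$, with $c$
unknown, under the conditions
\begin{equation}\label{ends}
\begin{gathered}
\psi_x=\omega_x=\Pi T_x=0\ \hbox{ at }x=\pm a,\\
\Theta(-a)=1,\qquad\Theta(0)=\theta_0,\qquad
\av{vT}-\Theta'=\gamma\Theta\ \hbox{ at }x=a .
\end{gathered}
\end{equation}
Solutions are taken in $W^{2,4}\subset C^1$. For $R>0$ we introduce
\[
\eta=\frac R\eps\Pi T,\qquad g=-\frac R\eps\Theta',\qquad P=g+\av{\psi_z\eta},
\qquad b=\eps R\av{f(T)},\qquad {\cal E}=\eps R\,\Pi f(T).
\]
Then $\bU=(\psi,\omega,\eta)$ solves a perturbation of (\ref{cell}),
\begin{equation}\label{fluct}
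\begin{gathered}
-\Delta\psi=\omega,\qquad
-\Delta\omega+\sigma^{-1}(\vu\cdot\nabla\omega-\gamma\omega_x)=-\eta_z,\\
-\Delta\eta+\Pi(\vu\cdot\nabla\eta)-\gamma\eta_x=g\psi_z+{\cal E},
\end{gathered}
\end{equation}
in which the flux $P$ varies according to
\begin{equation}\label{flux}
P'=b-\gamma g,\qquad P(x)=cR\,\Theta(x)-\int_x^ab .
\end{equation}
Since $f$ is Lipschitz,
\begin{equation}\label{react}
|{\cal E}|+|b-\eps Rf(\Theta)|\le C\eps^2\max_z|\eta|,\qquad
|b'|\le C\eps^2\big(|g|+\av{|\eta_x|}\big).
\end{equation}

To measure the distance to the parallel flow, set
\[
A(x)=A(P(x)),\qquad\bV=\bU-A(x)\bE,\qquad G=g-\min(P,1).
\]
Let $I(x)$ be the set of points of $[-a,a]$ within distance $1+A(x)$ of $x$, and
\[
\cD(x)=|G(x)|+\max_z|\bV(x,z)|+\Big(\int_{I(x)}\!\big[G^2+(g')^2+
\big\langle|\bV|^2+|\bV_z|^2+|\bU_x|^2+|\nabla\bU_x|^2\big\rangle\big]\Big)^{1/2}.
\]
Given a small $\delta>0$, we call a solution {\it admissible} if $R>0$ and, for
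all $x\in[-a,a]$ and each of $h=\psi,\omega,\eta$,
\begin{equation}\label{adm}
0<h_1\le P,\qquad|h_1'|\le\tfrac54h_1,\qquad\max_z|\nabla h^\perp|\le h_1,\qquad
\cD\le\delta .
\end{equation}

\begin{prop}\label{prop-finite}
Given $f$ and $\sigma_*$, there exist $\delta,\kappa_1>0$ and $R_1>R_c$, and for
each $\tau>0$ a number $\nu>0$, such that the following holds. If
$\sigma\ge\sigma_*$ and (\ref{range}) is satisfied, then for all large $a$ the
problem (\ref{scaled})--(\ref{ends}) has an admissible solution with
$\cD\le\tau$.
\end{prop}
{\bf Proof.} We first show that an admissible solution satisfies (\ref{adm})
strictly, and then follow a branch of such solutions in the parameter $R$.

\medskip
{\bf Step 1. A priori bounds for admissible solutions.} Since $h^\perp$ has a zero
on each cross-section, (\ref{adm}) implies
\begin{equation}\label{size}
|h|+|\nabla h|\le Ch_1\le C\min(P,\sqrt P).
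\end{equation}
Where $P\le1$ we have $|G|=|\av{\psi_z\eta}|\le CP^2$, and everywhere
$|G|\le\cD$. Hence, for small $\delta$,
\begin{equation}\label{g-bd}
\beta^{-1}\le\frac g{\min(P,1)}\le\beta,\qquad
\beta:=1+C\|\cD\|_\infty^{1/2}\le2 .
\end{equation}
The first lemma controls the speed and the flux.

\begin{lemma}\label{lem-mean}
Let $\eps$ and $\delta$ be small, depending on $f$. There exists
$a_0(\eps)\ge1/\eps$ such that every admissible solution with $R\le1/\eps$ and
$a\ge a_0(\eps)$ has the following properties, with $C=C(f)$.

\noindent(i) $|c/c_*(R)-1|\le C(\eps+\|\cD\|_\infty^{1/2})$ and $0<c\le C(1+R)$.
Also $P\le CR(1+R)$ and $P(\pm a)\le\eps$.

\noindent(ii) $0<\Theta\le1$ and $P\ge R\,\underline Q(\Theta)$, where
$\underline Q$ is continuous, positive in $(0,1)$, and depends only on $f$ and
$\eps$.

\noindent(iii) $|P'|\le C\eps(1+R)\min(P,1)$.

\noindent(iv) For each $P_*>1$ there exists $R_1>R_c$ such that $P<P_*$ whenever
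$R\le R_1$ and $\eps,\delta$ are small enough.
\end{lemma}
{\bf Proof.} Evaluating (\ref{flux}) at $x=0$ and at $x=a$ gives $c>0$ and
$s_a:=\Theta(a)>0$. By (\ref{g-bd}), $\Theta$ is strictly decreasing, so
$P\le cR$. Define $Q(\Theta(x))=P(x)/R$, and extend it by $Q(s)=cs$ to $[0,s_a]$.
On $[s_a,1]$ we have $Q'=c-b/(\eps g)$. By (\ref{react}), (\ref{size}) and
(\ref{g-bd}),
\begin{equation}\label{Qineq}
c-e-\beta fM_R(Q)\le Q'\le c+e-\beta^{-1}fM_R(Q),\qquad e:=C\eps(1+c+R).
\end{equation}
Comparing $\beta Q$ and $Q/\beta$ with $Q_R$ by means of (\ref{compare}), we get
\begin{equation}\label{c-two}
c_*(R)\le\beta(c+e),\qquad c-e\le\beta c_*(R)+Q(1).
\end{equation}
As $c_*(R)\ge(1+R)/C$, the first inequality gives $1+R\le Cc$ and
$e\le C\eps c\le c/2$. In particular, $Q\ge cs/2$ on $[0,\theta_0]$. Expressing
the lengths of $[-a,0]$ and $[0,a]$ in the variable $s$, we also have
\begin{equation}\label{length}
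\eps a\le2\int_{\theta_0}^1M_R(Q)\,ds,\qquad
\eps a\le2\int_{s_a}^{\theta_0}M_R(Q)\,ds .
\end{equation}
If $c/(1+R)$ exceeded a large constant, (\ref{Qineq}) would keep
$Q\ge c\theta_0/2$ on $[\theta_0,1]$, contradicting (\ref{length}) for large $a$.
So $c\le C(1+R)$.

For fixed $\eps$, the functions $Q^2$ are now uniformly Lipschitz and satisfy
$(Q^2)'\le3cQ-f$. By (\ref{nozero}), no limit of such functions vanishes in
$(0,1)$. Their infimum therefore provides $\underline Q$ in (ii). It then follows
from (\ref{length}) that $Q(1)\to0$ and $s_a\to0$ as $a\to\infty$, uniformly for
fixed $\eps$. We choose $a_0$ so that $Q(1)$ and $P(\pm a)$ are at most $\eps$, and
(\ref{c-two}) gives (i).

For (iii), let $y=b/P$. By (\ref{react}) and (\ref{size}), $|b'|\le C\eps^2P$.
Since $f(1)=0$, also $y(-a)\le C\eps^2$. From (\ref{flux}) we get
$y'\le C\eps^2+2\gamma y-y^2$, and so $y\le C(\eps+\gamma)$. Together with
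$b\le C\eps R$ and (\ref{g-bd}), this proves (iii).

For (iv), take a sequence of solutions with $\eps,\delta\to0$ and
$R\to R_\infty\le R_c$. Then $c\to c_0$ by (i), and the $Q^2$ are uniformly
Lipschitz. By (\ref{nozero}) and (\ref{Qineq}), each limit of $Q$ solves
(\ref{reduced}) with $R=R_\infty$, so it is $Q_0$. Hence
$\max P\to R_\infty/R_c\le1$. $\Box$

The next lemma is the main point of the proof.

\begin{lemma}\label{lem-strict}
One can choose $\delta$, $\kappa_1$ and $R_1>R_c$, depending on $f$ and
$\sigma_*$, with the following property. Consider any sequence of admissible
solutions with
\[
\sigma\ge\sigma_*,\qquad R\le\max(R_1,\kappa_1\sqrt\sigma),\qquad
\nu:=\eps(1+R)\to0,\qquad a\ge a_0(\eps).
\]
Then $\|\cD\|_\infty\to0$. From some index on, all inequalities in (\ref{adm})
are strict and $\max P>1/2$.
\end{lemma}
{\bf Proof.} We omit the index $j$ of the sequence, except on points $x_j$, and
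pass to subsequences freely. Note that $\gamma\le C\nu$. Fix a small $A_*>0$,
depending only on the number $\mu$ in Lemma \ref{lem-small}, and let
$\delta\le A_*$.

\smallskip
{\it Points of weak convection.} Suppose that $A(x_j)\le A_*$. We claim that
$\cD(x_j)\to0$ and that (\ref{adm}) is eventually strict at $x_j$.

Let $P(x_j)\to P_0$. By Lemma \ref{lem-mean}(iii), $P(x_j+x)/P(x_j)\to1$ locally
uniformly. If $x_j$ stays within a bounded distance of $\pm a$, we extend $\bU$,
$g$ and $P$ evenly across that end. In this case $P_0=0$, so $\bU(x_j+\cdot)\to0$
by (\ref{size}). In every case, (\ref{size}) and elliptic estimates show that
$\bU(x_j+\cdot)$ converges in $C^1_{loc}$. By (\ref{fluct}) its Laplacian also
converges, and so it converges in $H^2_{loc}$. The limit solves (\ref{cell}) with
flux $P_0\le1+A_*^2/2$. It has $\psi_1\ge0$, and its $C^1$ norm is at most
$C(A_*+\delta)$. If $A_*$ is small, Lemma \ref{lem-small} shows that the limit is
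$A(P_0)\bE$ or $0$. If it is not zero, the claim follows, since $0<A(P_0)<P_0$.

If the limit is zero, we normalize each component separately, setting
$\tilde h=h(x_j+\cdot)/h_1(x_j)$. By (\ref{adm}),
\[
\tilde h_1\ge e^{-5|x|/4},\qquad|\tilde h|+|\nabla\tilde h|\le Ce^{5|x|/4}.
\]
Moreover $|g-P|\le C\psi_1P=o(P)$ near $x_j$. Thus, locally uniformly,
\[
-\Delta\tilde\psi=\alpha_1\tilde\omega,\qquad
-\Delta\tilde\omega=-\alpha_2\tilde\eta_z+o(1),\qquad
-\Delta\tilde\eta=\alpha_3(1+o(1))\tilde\psi_z+o(1),
\]
where $\alpha_1,\alpha_2,\alpha_3$ are the values of $\omega_1/\psi_1$,
$\eta_1/\omega_1$ and $P\psi_1/\eta_1$ at $x_j$. Integrating the first Fourier
coefficient of each equation over a unit interval shows that the $\alpha_i$ are
bounded. Hence $\tilde\bU$ converges in $C^1_{loc}$ to a solution of (\ref{lin})
with positive first coefficients and $\alpha_1\alpha_2\alpha_3=P_0$. By Lemma
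\ref{lem-linear}, the second and third inequalities in (\ref{adm}) are eventually
strict at $x_j$, and $P_0\le1$. Then $A(P_0)=0$, and so $\cD(x_j)\to0$.

It remains to check that $h_1(x_j)<P(x_j)$. This is clear if $P_0>0$. If $P_0=0$,
then $\bU(x_j+\cdot)/P(x_j)$ converges to a bounded solution of (\ref{lin}) with
coefficients $(1,1,0)$, which is zero. The claim is proved.

\smallskip
{\it Points of strong convection.} Suppose that $A_0:=A(x_j)\ge A_*$. We claim
that
\begin{equation}\label{half}
\cD(x_j)\le\tfrac12\|\cD\|_\infty+o(1).
\end{equation}
Take $R_1$ from Lemma \ref{lem-mean}(iv) with $P_*=1+A_*^2/2$, and let $\delta$
be as small as required there. Then the present case occurs only if $R>R_1$, and
therefore
\begin{equation}\label{A0}
A_0\le CR,\qquad\eps A_0\le C\nu,\qquad\sigma^{-1}A_0^2\le C\kappa_1^2 .
\end{equation}
Here and below $C$ may depend on $A_*$, but not on $\delta$, $\kappa_1$ or the
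large number $K$ that we now introduce.

Let $W=[x_j-KA_0,x_j+KA_0]$. Since $AA'=P'$ and $|P'|\le C\nu$, we have
$|A-A_0|\le CK\nu$ and $|A'|\le C\nu/A_0$ on $W$. In particular $P>1$ there, so
$W\subset(-a,a)$ and $G=g-1$. The interval $W$ is covered by $CK$ intervals
$I(x)$. Hence $g'$ and $\bU_x$ are bounded in $L^2$ over $W$ by $C\sqrt K\delta$.
From $AA''=b'-\gamma g'-(A')^2$, (\ref{react}) and (\ref{A0}) we obtain, with all
norms taken over $W$,
\begin{equation}\label{slow}
\|A-A_0\|_\infty+\|A'\|_\infty+\|A'\|_{L^2}+A_0\|A''\|_{L^2}+
\|{\cal E}\|_{L^2}=o(1).
\end{equation}
For instance, $\|{\cal E}\|_{L^2}\le C\eps^2A_0(KA_0)^{1/2}\le C\sqrt K\nu^2$.
The same covering now gives
\[
{\cal M}:=\|\bV\|_\cH+\|G\|_{H^1}\le C\sqrt K\|\cD\|_\infty+o(1).
\]
We will choose $\delta$ so small that ${\cal M}\le1$.

Write $\bV=(\phi,\varpi,\zeta)$, and form $F^1,\dots,F^4$ as in Lemma
\ref{lem-large} with the constant amplitude $A_0$. We have
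\[
\vu\cdot\nabla\eta=AA'+A(\zeta_x\cos z+\phi_x\sin z)
+A'(\phi_z\cos z-\zeta_z\sin z)+\phi_z\zeta_x-\phi_x\zeta_z ,
\]
and $\Pi$ removes the term $AA'$. So (\ref{fluct}) and the definition of $P$ give
\begin{align*}
F^1&=A''\sin z,\qquad\quad
F^2=A''\sin z-\sigma^{-1}(\vu\cdot\nabla\omega-\gamma\omega_x),\\
F^3&=A''\cos z+\gamma\eta_x+{\cal E}+G\phi_z-\Pi(\phi_z\zeta_x-\phi_x\zeta_z)
-A'\,\Pi(\phi_z\cos z-\zeta_z\sin z)\\
&\quad+(A-A_0)\big[G\cos z-\Pi(\zeta_x\cos z+\phi_x\sin z)\big],\\
F^4&=-\av{\phi_z\zeta}-\tfrac12(A-A_0)(\phi_1+\zeta_1).
\end{align*}
Each term of $\vu\cdot\nabla\omega-\gamma\omega_x$ contains a component of
$\bU_x=\bV_x+A'\bE$, so its $L^2$ norm is at most $CA_0({\cal M}+o(1))$. By
(\ref{product}), (\ref{A0}) and (\ref{slow}),
\[
A_0\|F^1\|_{L^2}+A_0\|F^2\|_{L^2}+\|F^3\|_{L^2}+\|F^4\|_{H^1}
\le C(\kappa_1^2+{\cal M}){\cal M}+o(1).
\]
Apply Lemma \ref{lem-large} to $\chi\bV$ and $\chi G$, where $\chi(x)$ is a
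cut-off on the scale $KA_0$, supported in $W$ and equal to one on $I(x_j)$. Terms
with derivatives of $\chi$ carry at most one factor $A_0$, so they contribute at
most $C{\cal M}/K$. Using (\ref{product}) and (\ref{slow}) again, we conclude that
\[
\cD(x_j)\le C(K^{-1}+\kappa_1^2+{\cal M}){\cal M}+o(1)
\le C\big(K^{-1/2}+\kappa_1^2K^{1/2}+K\delta\big)\|\cD\|_\infty+o(1).
\]
We fix $K$ large, and then $\kappa_1$ and $\delta$ small. This proves
(\ref{half}).

\smallskip
{\it Conclusion.} Taking for $x_j$ a maximum point of $\cD$, we get
$\|\cD\|_\infty\to0$ from the two claims. Strictness has been shown where
$A\le A_*$. Where $A\ge A_*$, we have $h_1=A+o(1)<P$ and $h_1'=o(1)$. Within unit
distance of such a point, $|\bU^\perp|\le C\|\cD\|_\infty$, while
$|\Delta\bU^\perp|\le CA^2$ by (\ref{fluct}) and (\ref{size}). Interpolation gives
$|\nabla\bU^\perp|\le CA\|\cD\|_\infty^{1/2}=o(A)$. So (\ref{adm}) is strict there
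as well.

Finally, suppose that $\max P\le1/2$ along a subsequence. Then $\bU=\bV\to0$
uniformly. Translates of $\bU/\|\bU\|_\infty$ converge to a non-zero bounded
solution of (\ref{lin}) with coefficients $(1,1,P_0)$, where $P_0\le1/2$. This
contradicts Lemma \ref{lem-linear}(i). $\Box$

\medskip
{\bf Step 2. The continuation argument.} Fix $\sigma$, $\eps$ and a value
$R=\hat R$ satisfying (\ref{range}), and let $a$ be large. By Lemma
\ref{lem-strict}, if $\nu$ is small, every admissible solution with
$R\le\hat R$ satisfies (\ref{adm}) strictly, and has $\cD\le\tau$ and
$\max P>1/2$. It remains to find one with $R=\hat R$.

We use the theorem of Rabinowitz \cite[Theorem 1.3]{Rab}. Consider the equation
$X=R{\cal K}X+{\cal N}(X)$ in a Banach space, where ${\cal K}$ is linear and
compact, ${\cal N}$ is continuous and compact, and ${\cal N}(X)=o(\|X\|)$ at zero.
Let ${\cal S}$ be the closure of the set of solutions $(R,X)$ with $X\ne0$. If
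$1/R_0$ is an eigenvalue of ${\cal K}$ of odd algebraic multiplicity, then
$(R_0,0)\in{\cal S}$, and its component in ${\cal S}$ is unbounded or contains a
point $(R,0)$ with $R\ne R_0$.

\smallskip
{\it The planar solution.} Let $Q^c$ be as in the proof of Lemma
\ref{lem-reduced}, with $R=0$. It is positive on $(0,1]$ exactly when $c>c_0$, and
$\int_{\theta_0}^1ds/Q^c$ decreases strictly from $\infty$ to $0$ for
$c\in(c_0,\infty)$. Let $c_a$ be the speed at which this integral equals
$\eps a$. It corresponds to the unique solution $T=\Phi_a(x)$, $\vu=0$ of
(\ref{scaled})--(\ref{ends}) with $\Phi_a'<0$, which does not depend on $R$. We
have $c_a\to c_0$ as $a\to\infty$. The function
$q=-\Phi_a'/\eps=Q^{c_a}(\Phi_a)$ satisfies $\max q\ge1/R_c$, and
$|q'|\le C\eps q$ by the proof of Lemma \ref{lem-mean}(iii).

Let $X=(c-c_a,T-\Phi_a,\psi,\omega)\in\Rm\times(C^1)^3$. Since $\Phi_a'<0$, $f$ is
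differentiable at $\Phi_a(x)$ for almost every $x$. By dominated convergence, the
map $T\mapsto f(T)$ from $C^0$ to $L^4$ is differentiable at $\Phi_a$. Let
${\cal L}$ be the linearization of (\ref{scaled})--(\ref{ends}) at $X=0$ without
the buoyancy term; in it, $\gamma=\eps c_a$. We check that ${\cal L}$ is
invertible. The equations for $\omega$, $\psi$ and $\Pi T$ can be solved in this
order, the last because $\eps$ is small. The remaining problem for the variations
$(\dot\gamma,\vartheta)$ of $(\gamma,\Theta)$ has index zero. Its kernel is
described by
\[
\vartheta''+\gamma\vartheta'+\eps^2f'(\Phi_a)\vartheta=-\dot\gamma\Phi_a',\qquad
\vartheta(-a)=\vartheta(0)=0,\qquad
(\vartheta'+\gamma\vartheta+\dot\gamma\Phi_a)(a)=0 .
\]
Integration over $[0,a]$ gives $\vartheta'(0)=-\dot\gamma\theta_0$. Since
$\Phi_a'$ solves the homogeneous equation and $\Phi_a'(0)=-\gamma\theta_0$, we
have for $x\le0$
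\[
e^{\gamma x}(\Phi_a')^2\Big(\frac\vartheta{\Phi_a'}\Big)'
=\dot\gamma\Big(\gamma\theta_0^2+\int_x^0e^{\gamma y}(\Phi_a')^2dy\Big).
\]
As $\vartheta$ vanishes at $-a$ and at $0$, we get $\dot\gamma=0$ and
$\vartheta=0$. Thus ${\cal L}$ is invertible. Because $W^{2,4}$ embeds compactly
in $C^1$, applying ${\cal L}^{-1}$ puts the problem in the form required by
Rabinowitz's theorem.

\smallskip
{\it The bifurcation point.} The vector ${\cal K}X$ depends only on $\Pi T$. Its
non-zero eigenvalues, with their multiplicities, are therefore those of the maps
\[
T_n\mapsto n^2\big(n^2-\partial_x^2-\gamma\partial_x-\eps^2f'(\Phi_a)\big)^{-1}
q\,\big(n^2-\partial_x^2\big)^{-1}
\big(n^2-\partial_x^2-\sigma^{-1}\gamma\partial_x\big)^{-1}T_n,\qquad n\ge1,
\]
with Neumann conditions at $\pm a$. By the maximum principle these maps are
strongly positive on $C[-a,a]$, and for $n\ge2$ their norms are at most
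$\max q/15$. By the Krein--Rutman theorem, the map with $n=1$ has an algebraically
simple eigenvalue $1/R_0>0$ with a positive eigenfunction, and no other eigenvalue
has a non-negative eigenfunction.

For this eigenfunction $\psi_1$, $\omega_1$ and $\eta_1$ are positive. Their
logarithmic derivatives vanish at $\pm a$ and, as in (\ref{riccati}), satisfy
\[
y_h'\le1-y_h^2-p_h+C\eps(1+|y_h|),\qquad p_h>0,\qquad
p_\psi p_\omega p_\eta=R_0q .
\]
It follows that $|y_h|\le1+C\eps<5/4$, and that
$(\sum_hy_h)'\le3+C\eps-3(R_0q)^{1/3}$. Integrating over an interval of length
$\eps^{-1/2}$ that contains a maximum point of $q$, we get
\[
R_0\max q\le1+C\sqrt\eps .
\]
For small $\nu$ this has three consequences: $R_0<\hat R$; the eigenvalue $1/R_0$
of ${\cal K}$ is simple; and the planar solution with $R=R_0$, for which
$P=R_0q$, has $\cD<\delta$. For solutions with $X\ne0$ near $(R_0,0)$, the vector
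$X/\|X\|$ is close to one of the two unit eigenvectors. The symmetry
$(T,\psi,\omega)(x,z)\mapsto(T,-\psi,-\omega)(x,\pi-z)$ reverses the signs of all
first coefficients. Hence each such solution, or its mirror image, is admissible.
Here and below we use that $C^1$ convergence of solutions implies $H^2$
convergence, so that $\cD$ depends continuously on the solution.

\smallskip
{\it The branch stays admissible.} Let ${\cal A}\subset{\cal S}$ consist of
$(R_0,0)$, the admissible solutions with $R\le\hat R$, and their mirror images.
Suppose that none of them has $R=\hat R$. Then ${\cal A}$ is open in ${\cal S}$,
by the strictness of (\ref{adm}) and the preceding paragraph. It is bounded by
Lemma \ref{lem-mean}, (\ref{size}) and (\ref{g-bd}). On ${\cal A}$ the parameter
$R$ stays away from zero, because $1/2<\max P\le CR(1+R)$ for admissible
solutions.

The set ${\cal A}$ is also closed. A limit $(R,X)$ of admissible solutions
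$(R_j,X_j)$ has $P>0$ by Lemma \ref{lem-mean}(iii), and $g>0$ by (\ref{g-bd}). It
is admissible unless some $h_1$ vanishes at a point. In that case the second and
third inequalities in (\ref{adm}) give $h\equiv0$, and then (\ref{fluct}) gives
$\bU\equiv0$. So $X=0$. A subsequence of $X_j/\|X_j\|$ then converges to an
eigenvector of ${\cal K}$, with eigenvalue $1/R$, for which
$|\nabla(\Pi T)^\perp|\le T_1$. Thus $T_1\ge0$ and $T_1\not\equiv0$, which forces
$R=R_0$.

Consequently the component of $(R_0,0)$ in ${\cal S}$ lies in ${\cal A}$. It is
bounded and has no other point with $X=0$. This contradicts Rabinowitz's theorem
and proves Proposition \ref{prop-finite}. $\Box$

\section{Passage to the infinite strip}\label{sec:limit}

{\bf Proof of Theorem \ref{thm-speed}.} Apply Proposition \ref{prop-finite} with
a number $\tau'\le\tau$ to be chosen, and let $a\to\infty$ with the other
parameters fixed. The speeds and the $C^1$ norms are bounded independently of $a$.
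By elliptic estimates, a subsequence converges in $C^2_{loc}$ to a solution of
(\ref{scaled}) in $\Sigma$ with $\Theta(0)=\theta_0$ and $0\le\Theta\le1$. The
bounds (\ref{size}) and (\ref{g-bd}) pass to the limit. So do the bounds on $c$,
$P$ and $P'$ in Lemma \ref{lem-mean}, and the first three conditions in
(\ref{adm}), with $h_1\ge0$. In particular $P(0)>0$, and hence $P$ and $g$ are
positive everywhere.

We first identify the limits at infinity. Since $\int g\,dx\le R/\eps$ and $P$ is
bounded, (\ref{g-bd}) shows that $P$ is integrable. It is also Lipschitz, so
$P\to0$ as $x\to\pm\infty$. The function $\Theta$ is decreasing and
$P\ge R\,\underline Q(\Theta)$. Therefore $\Theta(-\infty)=1$ and
$\Theta(+\infty)=0$. As $|\bU|+|\nabla\bU|+g\le CP$, the temperature $T$ has the
same limits, uniformly in $z$, and $\nabla T$, $\psi$, $\vu$ and $\omega$ belong
to $L^2\cap L^\infty$. Hence $\vu\in H^1$. The maximum principle gives
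$0\le T\le1$, because $f$ vanishes outside $[0,1]$.

Next we exclude the planar front. The speed satisfies
$|c/c_*(R)-1|\le C(\nu+\sqrt{\tau'})$, and
$c_*(R)\ge c_*((1+\tau)R_c)>c_0$. We choose $\tau'$ and $\nu$ so small that
$|c/c_*(R)-1|\le\tau$ and $c>c_0$. If $\eta_1$ vanished at a point, we would have
$\bU\equiv0$, as in Step 2. Then $T$ would be a planar front and $c=c_0$. Thus
$\eta_1>0$ everywhere.

Finally, extend $T$ evenly, and $\psi$ and $\omega$ oddly, across the walls of the
cell. The result is a classical solution with minimal period $2\pi$ in $z$. In
the original variables it is a front with $k$ cells in $D$. $\Box$

\medskip
{\bf Proof of Theorem \ref{thm-main}.} Let $R'=(R_c+R_1)/2$. Fix $\tau\le1/2$ so
that $(1+\tau)R_c\le R'$ and $(1-\tau)c_*(R')>c_0$, and take $\nu$ from Theorem
\ref{thm-speed}. For $R\ge R'$ we have
$\eps(1+R)\le CR^{5/4}r^{-1/4}$. So the second condition in (\ref{range}) holds if
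$R\le\kappa_2r^{1/5}$, for some $\kappa_2>0$.

For large $r$, at least $\kappa r^{1/4}$ integers $k$ satisfy
$R=r\lambda^4/(\pi k)^4\in[R',R_1]$. Each gives a front with $k$ cells and
$c\ge(1-\tau)c_*(R')>c_0$.

To prove (\ref{fast}), let $R''=\min(\kappa_1\sqrt\sigma,\kappa_2r^{1/5})$. If
$R''\le16R'$, any of these fronts will do. Otherwise, take the smallest $k$ for
which $R\le R''$. For large $r$ we have $k\ge2$, and hence $R\ge R''/16\ge R'$.
Theorem \ref{thm-speed} and (\ref{cstar}) give a front with $k$ cells and
$c\ge(1-\tau)c_*(R)\ge m_fR''/32$. $\Box$

\section{Upper bounds}\label{sec:bds}

We now return to the original variables, and $\av\cdot$ denotes the average over
$[0,\lambda]$.

\subsection{The burning rate in an arbitrary strip}

{\bf Proof of Theorem \ref{thm-cauchy}.} By \cite[Lemma 4.2]{BCR}, for such
initial data
\begin{equation}\label{bcr}
\bar V(t)\le c_0+\bar U(t)+o(1),\qquad
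\bar N(t)\le\tfrac12\bar V(t)+\bar U(t)+o(1)
\end{equation}
as $t\to\infty$. The quadratic bounds of \cite{BCR,CKR} come from estimating
$\bar U$ by $\sqrt{\bar N}$. We replace the square root by a logarithm, using an
exponential moment of the vorticity.

Let $T^\flat(t,x)=\lambda^{-1}\int_x^{x+\lambda}\av T\,dx'$ and
$\hat{\bf e}=(e_1,e_2)$, and define the vector field
\[
{\bf b}=e_2\big(T-T^\flat,\,zT^\flat_x\big)-e_1\big(0,\,T-\av T\big).
\]
Then $\nabla\cdot{\bf b}=e_2T_x-e_1T_z$ and $|{\bf b}|\le3$. By the Poincar\'e
inequality, $\|{\bf b}\|_{L^2}\le C\lambda\|\nabla T\|_{L^2}$. For a large absolute
constant $K$, the function $\Omega=\omega/(Kr\lambda)$ vanishes on the walls and
satisfies
\[
\sigma^{-1}(\Omega_t+\vu\cdot\nabla\Omega)-\Delta\Omega
=(K\lambda)^{-1}\nabla\cdot{\bf b}.
\]
Let $Y(t)=\int_D(\cosh\Omega-1)$, which is finite at $t=0$. Multiplying by
$\sinh\Omega$ and using Young's inequality, we obtain
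\[
\frac{Y'}\sigma+\frac12\int_D|\nabla\Omega|^2\cosh\Omega
\le\frac1{2K^2\lambda^2}\int_D|{\bf b}|^2\cosh\Omega
\le\frac{9Y+\|{\bf b}\|_{L^2}^2}{2K^2\lambda^2}.
\]
The Poincar\'e inequality for $\sinh(\Omega/2)$ gives
$Y\le\frac{\lambda^2}{2\pi^2}\int_D|\nabla\Omega|^2\cosh\Omega$. For large $K$ it
follows that $\sigma^{-1}Y'+\lambda^{-2}Y\le\|\nabla T\|_{L^2}^2$, and so
\begin{equation}\label{Ymean}
\frac1t\int_0^t\lambda^{-2}Y\le\lambda\bar N(t)+o(1).
\end{equation}

For every $m\ge1$ we have $\Omega^4\le Cm^4+Ce^{-m}(\cosh\Omega-1)$. Take
$m=\log(3+\lambda^{-2}Y)$. Then the average of $\Omega^4$ over any square of side
$\lambda$ in $D$ is at most $Cm^4$. At distance $d$ from its pole, the gradient of
the Dirichlet Green function of $D$ is bounded by $Cd^{-1}e^{-d/\lambda}$.
H\"older's inequality on each square therefore gives
\[
\|v\|_\infty\le Cr\lambda^2\log(3+\lambda^{-2}Y).
\]
By Jensen's inequality, (\ref{Ymean}) and (\ref{bcr}), for large $t$
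\[
\lambda\bar U\le Cr\lambda^3\log(4+\lambda c_0+2\lambda\bar U).
\]
Hence $\bar U\le Cr\lambda^2\log(2+\lambda c_0+r\lambda^3)$, and the theorem
follows from (\ref{bcr}). $\Box$

\subsection{The front speed in a narrow strip}

{\bf Proof of Theorem \ref{thm-narrow}.} Let $\eps=\lambda/\pi$, $R=r\eps^4$,
$\Theta=\av T$ and $J(x)=\int_x^\infty\av{f(T)}$. By elliptic estimates, $\vu$ and
$\nabla T$ tend to zero at infinity and $\omega\in H^2(D)$. Integrating the
temperature equation, first by itself and then against $T$, we find
\begin{equation}\label{identities}
\av{vT}-\Theta'=c\Theta-J,\qquad J(-\infty)=c>0,\qquad
\int\av{|\nabla T|^2}dx=\int\av{Tf(T)}dx-\frac c2\le\frac c2 .
\end{equation}
As in \cite{CKR}, we use the energy identity $\|\omega\|_{L^2}^2=r\int_DvT$,
obtained by multiplying the vorticity equation by $\psi$. We have $\av v=0$,
$\|v\|_{L^2}\le\eps\|\omega\|_{L^2}$ and
$\|T-\Theta\|_{L^2}\le\eps\|T_z\|_{L^2}$. Thus
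$\|\omega\|_{L^2}\le r\eps^2\|T_z\|_{L^2}$, and
\begin{equation}\label{convflux}
\int|\av{vT}|\,dx\le\frac R\lambda\|T_z\|_{L^2}^2\le\frac{Rc}2 .
\end{equation}

We show that the flux is of order $c$ on a set of length of order $c$. The set of
$x$ where $J(x)\le c\theta_0/4$ and $\av{f(T)}>0$ has measure at least
$2\kappa_3c$, where $\kappa_3=\theta_0/(8\max f)$. At a point of this set,
$\max_zT>\theta_0$. If also $\Theta<\theta_0/2$, then
$\av{T_z^2}\ge\theta_0^2/(4\lambda^2)$. By (\ref{identities}), the latter happens
on a set of measure at most $2c\lambda^2/\theta_0^2$, which is less than
$\kappa_3c$ for small $\lambda$. So there is a set of measure $\kappa_3c$ on which
$\av{vT}-\Theta'\ge c\theta_0/4$. We integrate over it, using (\ref{convflux}) for
the first term and the Cauchy--Schwarz inequality for the second:
\[
\frac{\kappa_3\theta_0c^2}4\le\frac{Rc}2+\Big(\kappa_3c\cdot\frac c2\Big)^{1/2}.
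\]
Hence $c\le C(1+R)$. $\Box$

\end{document}
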